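# State-Dependent Local Projections and the Lucas Critique

Claude

*Autonomous unpublished manuscript*

**Abstract.** State-dependent local projections (LPs) measure the effects of policy shocks. This paper determines when they also identify the effects of a change in the policy rule. I consider rational expectations economies with state-dependent coefficients, latent variables and unknown dimension. Responses to ordinary, non-contingent news shocks identify the effect of every state-contingent policy if and only if they satisfy an observable spanning condition. The condition is generic, for both discrete and continuous states. The counterfactual is computed from a sequence of announcements whose revisions leave current behavior unchanged. With finitely many states, this construction remains exact in nonlinear economies. The identification result of McKay and Wolf (2023) thus survives without certainty equivalence, and with the same set of shocks.

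## 1 Introduction

Much of the evidence on fiscal and monetary policy in recessions comes from state-dependent local projections (LPs) such as

$$
Y_{t+h}=X_t\beta_0^h+S_tX_t\beta_1^h+\text{error}_{h,t+h},\tag{1}
$$

where $X_t$ is a policy shock and $S_t$ is a state that the shock does not move. Winkler (2026) shows that these regressions recover weighted averages of the causal effects of $X_t$ under very general conditions.

The debate behind (1), however, is about rules. Auerbach and Gorodnichenko (2012) and Ramey and Zubairy (2018) matter for policy because a government might spend systematically more whenever there is slack. The private sector would anticipate such a rule, so its effects differ from those of a string of shocks (Lucas, 1976).

For linear economies, McKay and Wolf (2023) close this gap. Only the expected path of policy matters there, and any expected path can be assembled from news shocks. State-dependence destroys this certainty equivalence. If stimulus is stronger in recessions, agents care about the states in which it will arrive. A rule is then a bundle of contingent promises, such as "spend more next year if there is a recession," whereas a news shock only says "spend more next year." One would seem to need a separate shock for every contingency.

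This paper shows that the ordinary news shocks are generically enough. There are three results.

First, I characterize identification. The class of economies allows arbitrary state-dependent coefficients and any finite number of latent variables. I assume only that equilibrium is unique and that the variables agents forecast leave some trace on observed outcomes. In this class, state-dependent LPs identify all counterfactuals if and only if they satisfy a spanning condition (Proposition 2). With finitely many states, the condition says that the ranks of certain matrices of LP coefficients add up across states (Proposition 3).

The proof is constructive. Imagine a policymaker who announces a non-contingent path every period and revises it when the new state arrives. Choose the announcements so that the instrument follows the new rule and each revision leaves current behavior unchanged. Agents then forecast next period correctly in every state, although they are wrong about later policy. Since their equilibrium conditions look only one period ahead, the outcome is the rational expectations equilibrium under the new rule.

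Second, spanning is generic (Proposition 4). It holds for almost every economy with finitely many states, even if only one outcome is observed. With a continuous state it holds on a dense $G_\delta$ set. It fails when the effects of announcements are the same in all states. State-dependence is therefore what supplies the identifying variation.

Third, with finitely many states the construction is exact in nonlinear economies (Proposition 5). Whenever suitable announcements exist, they deliver the counterfactual, without any smoothness or expected utility assumption. They exist for policy changes of any size if a generic linear economy is modified by an arbitrarily large bounded nonlinearity.

*Literature.* Sims and Zha (2006) impose a counterfactual rule through repeated surprises. Laséen and Svensson (2011), Hebden and Winkler (2021), McKay and Wolf (2023) and Barnichon and Mesters (2023) use anticipated shocks in linear models. McKay and Wolf is the closest paper. They point out that their argument extends to nonlinear economies with aggregate risk if the effects of shocks are known for every future date and contingency. I use non-contingent shocks only. Barnichon and Mesters (2020) and Beraja (2023) recover structural equations or counterfactuals in linear models from restrictions on those equations. Manuel and Wolf (2026) use observed rule changes together with linearity in the private sector block.

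A separate literature asks what LPs estimate in nonlinear economies (Rambachan and Shephard, 2025; Gonçalves et al., 2024; Kolesár and Plagborg-Møller, 2025; Winkler, 2026). It holds the policy rule fixed.

The spanning idea comes from asset markets. A few long-lived securities can complete a market (Kreps, 1982), and non-contingent debt of several maturities generically replicates contingent debt (Angeletos, 2002; Buera and Nicolini, 2004). News shocks play the role of maturities here, but their payoffs are latent and must be inferred from impulse responses. The dual form of the spanning condition is a completeness condition in the sense of Newey and Powell (2003). The genericity proofs use standard facts on controllability and observability (Sontag, 1998). The fixed point step in Proposition 5 follows the treatment of bounded nonlinearities in Lukes (1972).

*Outline.* Section 2 works through a two-state example. Section 3 characterizes identification and proves genericity. Section 4 turns to nonlinear economies, and Section 5 concludes. Proofs are in the appendices.

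## 2 Running Example and Preview of the Results

**Example.** Each period is a recession ($S_t=1$) or an expansion ($S_t=0$), independently and with equal probability. Output satisfies

$$
Y_t=\mathbb E_t[\delta(S_{t+1})Y_{t+1}]+g(S_t)\nu_t,\tag{2}
$$

where $\nu_t$ is stimulus. Let $\delta\equiv0.8$, $g(1)=2$ and $g(0)=1$. Consider the rule that sets $\nu_t=1$ in recessions and $\nu_t=-1$ in expansions. Its equilibrium is $Y_t=g(S_t)\nu_t+2$, so output is 4 in recessions and 1 in expansions.

A researcher who does not know (2) can estimate the impact effect $\theta_j$ of news that $\nu_{t+j}$ will be one unit higher. Listing the recession first,

$$
\theta_0=(2,\,1),\qquad\theta_1=(1.2,\,1.2),\qquad\theta_2=(0.96,\,0.96).
$$

Expected future stimulus under the rule is zero. Combining these responses with the expected policy path therefore predicts output of 2 in recessions and $-1$ in expansions. The second number has the wrong sign. The calculation misses the covariance between future stimulus and its future effectiveness, much as the state-dependent VAR in Winkler (2026) misses the covariance between impact and propagation.

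Now let the policymaker follow the rule today and announce, every period, stimulus of $3$ tomorrow and $-5/3$ the day after. Output is

$$
g(S_t)\nu_t+3\times1.2-\tfrac53\times0.96=g(S_t)\nu_t+2,
$$

which is the true counterfactual.

The researcher can recognize that this announcement is the right one. Had it been honored tomorrow, output would have been $3\theta_0-\frac53\theta_1=(4,1)$. This is also what output turns out to be after the announcement is revised. Agents' forecasts of $Y_{t+1}$ are thus correct state by state, so the unknown equation (2) holds under rational expectations. The two numbers $3$ and $-5/3$ can be found because $\theta_0$ and $\theta_1$ span $\mathbb R^2$.

Without spanning, identification can fail. Let $g\equiv1$, $\delta(1)=0.8+\alpha$ and $\delta(0)=0.8-\alpha$, with $|\alpha|\le0.8$. Then $\theta_j=0.8^j(1,1)$ for every $\alpha$, but the rule yields $Y_t=\nu_t+5\alpha$. The same impulse responses are compatible with any average effect between $-4$ and $4$.

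The example has no latent variables, no lags and only two states. The next section removes these restrictions.

## 3 Identification of Policy Rule Counterfactuals

### 3.1 Econometric Framework

Time is $t=0,1,\dots$, and $\mathbb E_t$ conditions on agents' information $\mathcal F_t$. The observed state $S_t$ is exogenous and takes values in a standard Borel space $\mathcal S$. It is a stationary Markov process with respect to $\mathcal F_t$. An *economy* is a system

$$
B(S_t)W_t=\mathbb E_t[A(S_t,S_{t+1})W_{t+1}]+C(S_t)W_{t-1}+\sum_{k=0}^dG_k(S_t)\,\mathbb E_t\nu_{t+k}+U_t,
\qquad Y_t=MW_t.\tag{3}
$$

It stacks the private sector's equilibrium conditions and the prevailing policy rule. The scalar $\nu_t$ is the deviation of the instrument from that rule. Of the endogenous vector $W_t\in\mathbb R^n$, only $Y_t$ is observed, with $M\neq0$. The bounded adapted process $U_t$ collects all other shocks and the initial condition, so that $W_{-1}=0$. The coefficient functions are bounded and measurable. The researcher does not know the coefficients, $U_t$ or $n$.

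The integer $d\ge0$ is the delay with which counterfactual policy reacts to events. A *plan* is a bounded process $\nu$ such that $\nu_t$ is $\mathcal F_{\max(t-d,0)}$-measurable. The leading cases are $d=0$ and $d=1$.

Write $\|\cdot\|_\infty$ for the essential supremum over dates and histories.

**Assumption D** (Determinacy). There is $c_0<\infty$ such that, for every $\tau\ge0$ and every bounded adapted $(g_t)_{t\ge\tau}$, the system

$$
B(S_t)w_t-\mathbb E_t[A(S_t,S_{t+1})w_{t+1}]-C(S_t)w_{t-1}=g_t,\qquad t\ge\tau,\quad w_{\tau-1}=0,\tag{4}
$$

has exactly one bounded adapted solution, and $\|w\|_\infty\le c_0\|g\|_\infty$.

Outcomes can then be written as $Y=Y^0+\Delta(\nu)$, where $Y^0$ is the baseline with $\nu=0$. The linear map $\Delta$ is the object of interest. A counterfactual rule makes $\nu_{t+d}$ an arbitrary function of outcomes and states through date $t$. Its bounded equilibria are the plans that satisfy the rule together with $Y=Y^0+\Delta(\nu)$. Given the baseline process and agents' information about it, $\Delta$ therefore determines the equilibria of every such rule.

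**Remark 1.** System (3) contains Markov-switching models such as that of Davig and Leeper (2007). It also describes marginal policy changes in smooth nonlinear economies with large aggregate risk. In that case, differentiate the equilibrium conditions along the stationary stochastic baseline and let $S_t$ be the history of fundamental shocks. The coefficients are then the Jacobians along that baseline.

An *announcement* is a sequence $v=(v_0,v_1,\dots)$ with finitely many nonzero entries. Made at date $t$, it promises $\nu_{t+j}=v_j$ regardless of what happens. Let $e_j$ be the unit announcement at horizon $j$, and let $Lv=(v_1,v_2,\dots)$ be what remains of $v$ one period later.

Appendix A shows that the response of $Y_{t+h}$ to $v$ along the state path $s_0,\dots,s_h$ is

$$
\Theta^h(s_0,\dots,s_h)v=M\sum_{i=0}^h\Phi(s_h)\cdots\Phi(s_{i+1})F(s_i)L^iv.\tag{5}
$$

Here $\Phi$ is the transition matrix of $W_t$ and $F(s)v$ is its impact response. Neither is observed. The response $\Theta^h$ is a state-dependent LP coefficient, as equation (9) below shows.

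### 3.2 Silent Revisions

Consider announcing $v$ today and withdrawing the remainder tomorrow. The effect of this experiment is a difference of two impulse responses:

$$
H^h(s_0,\dots,s_h)v\equiv\Theta^h(s_0,\dots,s_h)v-\Theta^{h-1}(s_1,\dots,s_h)Lv
=M\Phi(s_h)\cdots\Phi(s_1)F(s_0)v,\tag{6}
$$

where $\Theta^{-1}=0$. The difference isolates the trace that the latent impact response $F(s_0)v$ leaves on observed outcomes.

To measure its size, fix $\bar h\in\{0,1,\dots,\infty\}$ and define the seminorms

$$
|x|_s^2\equiv\sum_{h=0}^{\bar h}2^{-h}\,\mathbb E\big[|M\Phi(S_{t+h})\cdots\Phi(S_{t+1})x|^2\,\big|\,S_t=s\big],
\qquad \|v\|_s\equiv|F(s)v|_s.\tag{7}
$$

By (6), $\|v\|_s$ depends only on the impulse responses and the law of the state. Call $v$ *silent* in state $s$ if $\|v\|_s=0$.

**Assumption O** (Observability). There is $c_1<\infty$ such that, almost surely, $|A(S_t,S_{t+1})x|\le c_1|x|_{S_{t+1}}$ for all $x\in\mathbb R^n$.

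In words, whatever agents forecast must affect some observed outcome, immediately or later. The assumption holds with $\bar h=0$ if agents forecast only observed variables. Proposition 4 shows that it is generic otherwise.

Now take a bounded adapted sequence of announcements $v^0,v^1,\dots$ with a common maximal horizon. Say that it *tracks* a process $\nu$ if $v^t_k=\mathbb E_t\nu_{t+k}$ for all $t$ and all $k\le d$. Its revisions are $X_0=v^0$ and $X_t=v^t-Lv^{t-1}$. Adding up the impulse responses to these revisions gives

$$
\widehat\Delta_t\equiv\sum_{\tau=0}^t\Theta^{t-\tau}(S_\tau,\dots,S_t)X_\tau.\tag{8}
$$

For $t\ge1$, let $\bar X_t\equiv\mathbb E[X_t\mid\mathcal F_{t-1},S_t]$ be the mean revision given the new state.

**Proposition 1.** *Let Assumptions D and O hold, and let $(v^t)$ track a bounded adapted process $\nu$. Then*

$$
\|\Delta(\nu)-\widehat\Delta\|_\infty\le c_0c_1|M|\,\sup_{t\ge0}\operatorname{ess\,sup}\ \mathbb E_t\|\bar X_{t+1}\|_{S_{t+1}}.
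$$

*If $\nu_t$ and $v^t$ vanish for $t>T$, then also*

$$
\sup_t\mathbb E|\Delta_t(\nu)-\widehat\Delta_t|\le c_T\sum_{t=1}^{T+1}\mathbb E\|\bar X_t\|_{S_t},
$$

*where $c_T$ depends only on $T$ and the economy. In particular, $\Delta(\nu)=\widehat\Delta$ if every $\bar X_t$ is silent in state $S_t$.*

Appendix A contains the proof.

The proposition also justifies the LP. Suppose that in the data the revisions $X_t$ are bounded i.i.d. news shocks at horizons $0,\dots,J$, with mean zero and nonsingular variance. Let $X_t$ be independent of $(\mathcal F_{t-1},S_t)$, and let the whole sequence be independent of $(S,Y^0)$. Then $\bar X_t=0$, so $Y=Y^0+\widehat\Delta$. On these horizons,

$$
\Theta^h(S_t,\dots,S_{t+h})=\mathbb E[Y_{t+h}X_t'\mid S_t,\dots,S_{t+h}]\ \mathbb E[X_tX_t']^{-1}.\tag{9}
$$

Like McKay and Wolf (2023), I first take the responses to news at all horizons as known. Proposition 3 bounds the number that is needed.

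### 3.3 The Spanning Condition

Fix $d$, $\bar h$, the state process and agents' information. Two economies, possibly of different dimensions, are *observationally equivalent* if they have the same $Y^0$ and the same $\Theta$. They then generate identical data under any news shocks of the kind just described. *Counterfactuals are identified* at an economy if every observationally equivalent economy satisfying Assumptions D and O has the same $\Delta(\nu)$ for every plan $\nu$.

Let $V_d$ be the space of announcements that vanish at horizons below $d$.

**Definition.** The impulse responses *span* if, for every Borel set $\mathcal B\subseteq\mathcal S$ and every $j\ge d$,

$$
\inf_{v(\cdot)}\ \mathbb E\,\big\|\,\mathbb I[S_{t+1}\in\mathcal B]\,e_j-v(S_t)\,\big\|_{S_{t+1}}=0.\tag{10}
$$

The infimum is over measurable functions $v:\mathcal S\to V_d$ with finitely many values.

Spanning asks that an announcement made only in some states can be imitated by one that is fixed before the state is known. It involves only observable objects. The following is the main result of the paper.

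**Proposition 2.** *Let Assumptions D and O hold. Counterfactuals are identified if and only if the impulse responses span. In that case, for every plan and date, $\Delta_t(\nu)$ is an $L^1$ limit of sums of the form (8).*

Appendix B contains the proof. When spanning fails, it constructs a term resembling a risk premium, like the one indexed by $\alpha$ in the example. No news shock activates this term, but a contingent plan does.

With finitely many states, no limit is needed. Let $H(s)$ be the matrix whose column $j\ge d$ stacks $H^h(s,s_1,\dots,s_h)e_j$ over all $h\le\bar h$ and all state paths. Let $\mathbf H$ stack the matrices $H(s)$ on top of each other, and set $r=\operatorname{rank}\mathbf H$.

**Proposition 3.** *Let Assumptions D and O hold, with $K<\infty$ states and positive transition probabilities. The impulse responses span if and only if*

$$
\operatorname{rank}\mathbf H=\sum_{s\in\mathcal S}\operatorname{rank}H(s).\tag{11}
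$$

*The first $r$ columns of $\mathbf H$ are a basis of its column space. Under (11), every plan is tracked by announcements of horizon at most $d+r$ whose mean revisions are silent, so that (8) is exact.*

Appendix C contains the proof. Condition (11) can be verified without knowing $n$. One adds news horizons until the rank of $\mathbf H$ first fails to rise, after which it never rises again.

For a plan that ends at a finite date, the announcements follow from a backward recursion. Given $v^{t+1}$, set $v^t_k=\nu_{t+k}$ for $k\le d$. Then choose the next $r$ entries of $v^t$ to solve the linear equations

$$
H(s)\big(\mathbb E[v^{t+1}\mid\mathcal F_t,S_{t+1}=s]-Lv^t\big)=0\qquad\text{for all }s.\tag{12}
$$

With a single state, (11) is automatic and (12) is solved by announcing the expected policy path. This is the construction of McKay and Wolf (2023).

**Example** (continued). Here $d=\bar h=0$, and the columns of $\mathbf H$ are $\theta_0,\theta_1,\dots$. Each $H(s)$ has rank one. In the first calibration $r=2$, so (11) holds and horizons 0, 1 and 2 suffice. In the second $r=1$, and (11) fails.

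**Remark 2.** Suppose that $\|\cdot\|_s$ does not depend on $s$ and that $\|e_j\|>0$ for some $j\ge d$. Let $p=\Pr(S_{t+1}\in\mathcal B\mid S_t)$. By the triangle inequality, the infimum in (10) is at least $\|e_j\|\,\mathbb E[\min(p,1-p)]$. Spanning thus fails unless the state is perfectly predictable. When impulse responses look linear, certainty equivalence is an additional assumption that they cannot confirm.

**Remark 3.** Assumption O cannot be dropped. Append to any economy a latent variable equal to $\mathbb E_t\nu_{t+d}$. Let its next-period value enter another equation with a weight $\lambda(S_t,S_{t+1})$ that has conditional mean zero. Impulse responses are unchanged. The plan $\nu_{d+1}=\lambda(S_0,S_1)$, however, now shifts that equation by $\mathbb E_0[\lambda^2]$.

**Remark 4.** If $Y_t$ contains the instrument and all arguments of the prevailing rule, then $\nu_t$ is itself a combination of outcomes. With $d=0$, every $H(s)$ has $(1,0,0,\dots)$ in its row space, so (11) fails when $K\ge2$. A delay of one period removes this column. Alternatively, the instrument can be left out of $Y_t$ if Assumption O holds without it. The proof of Proposition 1 replicates all of $W_t$, so (8) also applies to observed variables that are not used in (7).

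### 3.4 Spanning Is Generic

Fix $n$, $M\ne0$, $d$, $\bar h\ge n-1$ and the number $\ell\in\{1,\dots,n\}$ of forward-looking equations. Consider the space of coefficients for which the last $n-\ell$ rows of $A$ and $G_d$ vanish. Assumption D defines an open subset of this space in the supremum norm, because invertibility of the operator in (4) survives small perturbations.

**Proposition 4.** *(i) Suppose there are $K<\infty$ states with positive transition probabilities. Outside a set of Lebesgue measure zero, every economy satisfying Assumption D also satisfies Assumption O and (11), with $r=K\ell$.*

*(ii) Suppose $\mathcal S$ is a compact metric space, the stationary law $\pi$ has full support, and the transition density with respect to $\pi$ is continuous and positive. Among the economies with continuous coefficients that satisfy Assumption D, both Assumption O and spanning hold on a dense $G_\delta$ set.*

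Appendix D contains the proof.

Tightly parameterized models can be checked directly. Take the New Keynesian model with observed output gap $x_t$ and inflation $\varpi_t$,

$$
x_t=\mathbb E_tx_{t+1}-\sigma(\phi\varpi_t+\nu_t-\mathbb E_t\varpi_{t+1}),
\qquad \varpi_t=\beta\,\mathbb E_t\varpi_{t+1}+\kappa(S_t)x_t.
$$

Let all parameters be positive, with two states and $d=\bar h=0$. The determinant of the first four columns of $\mathbf H$ is a polynomial in the transition probabilities. When the state never switches, the rows of $H(s)$ have generating functions $-\sigma(1-\beta z)/q_s(z)$ and $-\sigma\kappa(s)/q_s(z)$, where

$$
q_s(z)=(1-z)(1-\beta z)+\sigma\kappa(s)(\phi-z).
$$

If $\kappa(0)\ne\kappa(1)$ and $\phi\notin\{1,1/\beta\}$, the two quadratics have no common root. The four rows are then linearly independent, and by the Cayley–Hamilton theorem the determinant is nonzero. Any difference in the slope of the Phillips curve therefore gives spanning for almost all transition probabilities.

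### 3.5 Discussion: What Does the Result Ask of the Data?

If agents forecast only observed variables, (12) uses only impact responses. Moreover, $\mathbb E_0\widehat\Delta_t$ depends on $\Theta^h$ only through $\mathbb E[\Theta^h\mid S_t]$. Regressions of the form (1) then give the expected effect of any given plan. Path-by-path effects require the future states in (9). These must be exogenous, so one cannot simply condition on realized future unemployment.

If all of $W_t$ is observed, one shock can replace several. Suppose it announces a known path $v$ whose last nonzero entry is at horizon $J$. In the setting of Proposition 3, its responses satisfy $w_h=\Phi(s_h)w_{h-1}+F(s_h)L^hv$. If the responses from horizon $J$ onward span $\mathbb R^n$, they reveal $\Phi$ and hence every $F(s)L^hv$. The sequences $v,Lv,\dots,L^Jv$ span all announcements of horizon at most $J$.

These are identification results. Weak state-dependence makes (12) ill-conditioned and the replicating announcements large, just as replicating debt portfolios are large in Buera and Nicolini (2004). Proposition 1 bounds the error from solving (12) only approximately, with whatever shocks are available.

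## 4 Nonlinear Economies

Let there be $K<\infty$ states with positive transition probabilities, and let agents' information be the history of states. Replace (3) by

$$
\Gamma_{S_t}\big(W_{t-1},\,W_t,\,(W_{t+1}(s))_{s\in\mathcal S},\,\nu_t,\dots,\nu_{t+d}\big)=0,
\qquad Y_t=\mu(W_t),\tag{13}
$$

where $W_{t+1}(s)$ is next period's value if $S_{t+1}=s$. The functions $\Gamma_s$ and $\mu$ are unknown and arbitrary. This allows recursive preferences, occasionally binding constraints and regimes that depend on $W_t$.

**Assumption ND.** For every initial state, initial vector $W_{-1}\in\mathbb R^n$ and plan, (13) has exactly one bounded solution.

Let $\Psi_s(x,v)$ be the date-0 value of this solution when $S_0=s$, $W_{-1}=x$ and the plan is the announcement $v$. An *experiment* is a sequence of announcements, each believed when made and each revised unexpectedly. From the economy's initial condition it generates $W_t=\Psi_{S_t}(W_{t-1},v^t)$. The nonlinear impulse responses are the outcomes $Y_t$ of all experiments along all state paths.

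**Assumption NO.** Suppose two vectors $x$ and $x'$, propagated by $W_t=\Psi_{S_t}(W_{t-1},0)$, give the same outcomes at horizons $0,\dots,\bar h$ along every state path. Then replacing $x$ by $x'$ in any next-period argument of (13) leaves every $\Gamma_s$ unchanged.

This again holds automatically if agents forecast only observed variables.

Call the revision at a date-$(t+1)$ history *silent* if the two experiments

$$
(v^0,\dots,v^t,\ v^{t+1},0,0,\dots)\qquad\text{and}\qquad(v^0,\dots,v^t,\ Lv^t,0,0,\dots)
$$

give the same outcomes at dates $t+1,\dots,t+1+\bar h$, along every continuation of that history. Silence is a property of the nonlinear impulse responses alone.

For the existence statements, let $Z_t$ be the first $\ell$ coordinates of $W_t$. Say that the economy has *$\ell$ forward-looking equations* if its last $n-\ell$ equations determine the other coordinates as a function of $(S_t,W_{t-1},Z_t,\nu_t,\dots,\nu_{t+d-1})$. Write $\Psi^Z_s$ for the first $\ell$ coordinates of $\Psi_s$, and set $V^*=\operatorname{span}(e_d,\dots,e_{d+K\ell-1})$.

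**Proposition 5.** *Let Assumptions ND and NO hold.*

*(i) Suppose announcements track a plan $\nu$, all their revisions from date 1 on are silent, and the resulting $W_t$ is bounded. Then the experiment reproduces the rational expectations equilibrium under $\nu$ at every history. Boundedness is automatic if the announcements vanish after some date.*

*(ii) Suppose the economy has $\ell$ forward-looking equations, and $\Gamma_s$ is the sum of a linear system of the form (3) and a bounded continuous function. Let the linear part satisfy Assumption D and lie outside the null set of Proposition 4(i). Then for every plan there are announcements as in (i), of horizon at most $d+K\ell$. In such an economy, all bounded announcements with a common maximal horizon generate a bounded $W_t$.*

*(iii) Suppose instead that the economy has $\ell$ forward-looking equations, $\Psi$ is continuously differentiable, and the equilibrium at each history is continuous in the plan. Suppose also that at each baseline value $W_t^0$ with $t\le T$, the map $z\mapsto(\Psi_s^Z(W^0_t,z))_{s\in\mathcal S}$ on $V^*$ has a nonsingular derivative at zero. Then announcements as in (i) exist for all sufficiently small plans that vanish after $T$, and they can be chosen to vanish after $T$.*

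Appendix E contains the proof.

Part (i) gives a certificate that can be read off the impulse responses. A researcher who finds silent announcements has the exact counterfactual without learning $\Gamma$ or $W_t$. Parts (ii) and (iii) say when the search succeeds. The bounded term in (ii) may be arbitrarily large, so the equations need not be close to linear on any given bounded region.

## 5 Conclusion

Responses to non-contingent policy shocks identify the effects of all state-contingent policy rules exactly when they span. Spanning is observable and generic. The resulting counterfactual is a sum of impulse responses, which is immune to the Lucas critique because the revisions that generate it are silent.

Three questions are left open. The first is inference when (11) is close to failing. The second concerns nonlinear economies with a continuum of states, where the results here cover only marginal policy changes. The third is to let agents in Section 4 anticipate the risk of policy shocks, as they do in Section 3.

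# Appendices

## A Solution of the Model and Proof of Proposition 1

Inside $\mathbb E_t$, the symbol $A$ stands for $A(S_t,S_{t+1})$. Identities between functions of the state hold almost surely.

**Lemma 1.** *Under Assumption D there is a bounded matrix function $R$ with the following properties. Set $\Phi=RC$ and $Q(S_t)=B(S_t)-\mathbb E_t[A\Phi(S_{t+1})]$.*

*(a) $QR=I$, and the solution of (4) satisfies*

$$
w_t=\Phi(S_t)w_{t-1}+f_t,\qquad f_t=R(S_t)\big(g_t+\mathbb E_t[Af_{t+1}]\big),\tag{14}
$$

*where $f_t$ is the date-$t$ value of the solution started at $\tau=t$.*

*(b) There are $c<\infty$ and $\rho<1$ such that $|\Phi(S_{t+h})\cdots\Phi(S_{t+1})|\le c\rho^h$. If $g$ vanishes through date $T$, then $|w_t|\le c\rho^{T-t}\|g\|_\infty$ for $t\le T$.*

*Proof.* (a) First let $g_\tau=x$ be a constant vector and $g_t=0$ afterwards. If $w$ solves (4), then by the Markov property so does $\mathbb E[w_t\mid S_\tau,\dots,S_t]$. Uniqueness implies that $w_t$ is a function of $(S_\tau,\dots,S_t)$. By stationarity, the same functions work for every $\tau$. Hence $w_\tau=R(S_\tau)x$ with $|R|\le c_0$. Multiplying solutions by bounded $\mathcal F_\tau$-measurable scalars and adding them extends this to bounded $\mathcal F_\tau$-measurable $x$.

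Now take any $g$. Restricted to dates $t$ and later, a solution solves the system started at $t$ with $C(S_t)w_{t-1}$ added to $g_t$. This gives the first equation in (14). The solution started at $t$ therefore takes the values $f_t$ and $\Phi(S_{t+1})f_t+f_{t+1}$ at its first two dates. Substituting them into (4) gives $Q(S_t)f_t=g_t+\mathbb E_t[Af_{t+1}]$. For the forcing term of the previous paragraph this reads $QRx=x$. Thus $QR=I$, and the second equation in (14) follows.

(b) Let $\omega_t$ be deterministic weights, bounded and bounded away from zero, with $|\omega_t/\omega_{t\pm1}-1|\le\eta$. The process $\omega w$ solves (4) with forcing term

$$
\omega_tg_t-(\omega_{t+1}-\omega_t)\mathbb E_t[Aw_{t+1}]-(\omega_{t-1}-\omega_t)C(S_t)w_{t-1}.
$$

The last two terms are bounded by $\eta(\|A\|_\infty+\|C\|_\infty)\|\omega w\|_\infty$. For a small fixed $\eta>0$ it follows that $\|\omega w\|_\infty\le2c_0\|\omega g\|_\infty$.

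Put $\rho=1/(1+\eta)$. For the first claim, take $g_\tau=C(S_\tau)x$, zero afterwards, and $\omega_t=\rho^{-\min(t-\tau,h)}$. For the second, take $\omega_t=\rho^{-\max(T-t,0)}$. ∎

Write $G(s)v=\sum_{k\le d}G_k(s)v_k$. Applying (14) to an announcement $v$ made at date $t$ gives $f_{t+i}=F(S_{t+i})L^iv$. The linear map $F$ is defined by induction on the length of $v$:

$$
F(S_t)v=R(S_t)\big(G(S_t)v+\mathbb E_t[AF(S_{t+1})Lv]\big).\tag{15}
$$

This proves (5). Each $F(\cdot)e_j$ is bounded, and by Lemma 1(b), $|x|_s\le c'|x|$ for a constant $c'$.

*Proof of Proposition 1.* Define $\hat w_{-1}=0$ and $\hat w_t=\Phi(S_t)\hat w_{t-1}+F(S_t)v^t$. This process is bounded by Lemma 1(b). Since $v^t=\sum_{\tau\le t}L^{t-\tau}X_\tau$, equation (5) gives $M\hat w_t=\widehat\Delta_t$. Using $Q\Phi=C$ and then (15),

$$
\begin{aligned}
B(S_t)\hat w_t-\mathbb E_t[A\hat w_{t+1}]-C(S_t)\hat w_{t-1}
&=Q(S_t)F(S_t)v^t-\mathbb E_t[AF(S_{t+1})v^{t+1}]\\
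&=G(S_t)v^t-\mathbb E_t[AF(S_{t+1})\bar X_{t+1}].
\end{aligned}
$$

Because $(v^t)$ tracks $\nu$, the true effect $w$ on the endogenous vector solves (4) with forcing term $G(S_t)v^t$. Hence $w-\hat w$ solves (4) with forcing term $\xi_t=\mathbb E_t[AF(S_{t+1})\bar X_{t+1}]$. Assumption O gives $|\xi_t|\le c_1\mathbb E_t\|\bar X_{t+1}\|_{S_{t+1}}$, and the first bound follows from Assumption D.

If the announcements vanish after $T$, so does $\xi$. Apply (14) to $w-\hat w$. Then $f_t=0$ for $t>T$, and

$$
\mathbb E|f_t|\le c_0\big(\mathbb E|\xi_t|+\|A\|_\infty\mathbb E|f_{t+1}|\big).
$$

Iterating backward and using the bound on products of $\Phi$ gives the second claim. ∎

## B Proof of Proposition 2

*Sufficiency.* First let the plan vanish after date $T$, and fix $\varepsilon>0$. Set $v^t=0$ for $t>T$. I construct the earlier announcements backward.

Suppose $v^{t+1}$ is bounded and $\mathcal F_{t+1}$-measurable, has a finite maximal horizon, and satisfies $v^{t+1}_k=\nu_{t+1+k}$ for $k\le d$. Split it as $v^{t+1}=u^-+u^+$, where

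$$
u^-=(\nu_{t+1},\dots,\nu_{t+d},0,0,\dots),\qquad u^+\in V_d.
$$

Because the plan has delay $d$, the vector $u^-$ is $\mathcal F_t$-measurable.

Let $\bar u=\mathbb E[u^+\mid\mathcal F_t,S_{t+1}]$. It is an $L^1$ limit of linear combinations of terms $\mathbb I_{\mathcal A}\,\mathbb I[S_{t+1}\in\mathcal B]\,e_j$, with $\mathcal A\in\mathcal F_t$ and $j\ge d$ in a fixed finite range. By (10), each such term can be approximated in the seminorm $\mathbb E\|\cdot\|_{S_{t+1}}$ by some $\mathbb I_{\mathcal A}\,v(S_t)$. There is therefore an $\mathcal F_t$-measurable $z\in V_d$, taking finitely many values, with $\mathbb E\|\bar u-z\|_{S_{t+1}}\le\varepsilon$.

Define $v^t$ by $v^t_0=\nu_t$ and $Lv^t=u^-+z$. Then $v^t_k=\nu_{t+k}$ for $k\le d$, and $\bar X_{t+1}=\bar u-z$. This completes the construction.

Proposition 1 now gives $\mathbb E|\Delta_t(\nu)-\widehat\Delta_t|\le c_T(T+1)\varepsilon$. An observationally equivalent economy has the same $\widehat\Delta$ and the same seminorms $\|\cdot\|_s$. If it satisfies Assumptions D and O, it obeys the same inequality with its own constant. Letting $\varepsilon\to0$ shows that the two economies have the same $\Delta(\nu)$.

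For a general plan, let $\nu^T$ be its truncation after date $T$. The forcing term generated by $\nu-\nu^T$ vanishes through date $T-d$. By Lemma 1(b), $\Delta_t(\nu^T)\to\Delta_t(\nu)$ in essential supremum for each $t$, in both economies.

*Necessity.* Suppose (10) fails for some $\mathcal B$ and $j\ge d$. Write $|x|_s^2=x'\Sigma(s)x$, with $\Sigma$ bounded and positive semidefinite. Work in the space of integrable $\mathbb R^n$-valued functions of $(S_0,S_1)$. In this space,

$$
\mathbb I[S_1\in\mathcal B]\,\Sigma(S_1)^{1/2}F(S_1)e_j
$$

is at a positive distance from the linear subspace of functions $\Sigma(S_1)^{1/2}F(S_1)v(S_0)$, with $v$ as in (10). By the Hahn–Banach theorem, some bounded function $\zeta(S_0,S_1)$ annihilates the subspace but not this element.

Set $\lambda(s,s')=\Sigma(s')^{1/2}\zeta(s,s')$. Then

$$
|\lambda(s,s')'x|\le\|\zeta\|_\infty|x|_{s'},
\qquad\mathbb E_t[\lambda(S_t,S_{t+1})'F(S_{t+1})v]=0\quad\text{for all }v\in V_d.\tag{16}
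$$

Moreover, $m(S_0)\equiv\mathbb E_0\big[\mathbb I[S_1\in\mathcal B]\,\lambda(S_0,S_1)'F(S_1)e_j\big]$ is nonzero with positive probability.

Choose any bounded vector function $b$ with $MR(s)b(s)\ne0$. One choice is $b=Qx_0$ with $Mx_0\ne0$. Add to the right side of (3) the term

$$
\varepsilon\,b(S_t)\,\mathbb E_t\Big[\lambda(S_t,S_{t+1})'\Big(W_{t+1}-\Phi(S_{t+1})W_t-\sum_{k<d}F(S_{t+1})e_k\,\mathbb E_t\nu_{t+1+k}\Big)\Big].\tag{17}
$$

Here $\Phi$ and $F$ are those of the original economy. The new system has the form (3), with modified $A$, $B$ and $G_1,\dots,G_d$. Redefine $U_t$ so that the original baseline still solves it when $\nu=0$. For small $|\varepsilon|$, a Neumann series shows that Assumption D holds, uniformly in $\tau$.

I claim that the new economy has the same $R$, $\Phi$ and $F$. The bounded process $w_\tau=R(S_\tau)x$, $w_{t+1}=\Phi(S_{t+1})w_t$ makes (17) vanish when $\nu=0$. It therefore solves the new version of (4) with $g_\tau=x$ and no later forcing. So $R$ and $\Phi=RC$ are unchanged.

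For $F$, use induction on the length of $v$ in (15). The additional term is $\varepsilon R(S_t)b(S_t)\,\mathbb E_t[\lambda'F(S_{t+1})u]$, where $u\in V_d$ is $Lv$ with its first $d$ entries set to zero. This term vanishes by (16), which proves the claim.

The new economy thus has the same $Y^0$, the same $\Theta$ and the same seminorms. The inequality in (16) shows that it satisfies Assumption O.

Finally, consider the plan with $\nu_{j+1}=\mathbb I[S_1\in\mathcal B]$ and all other entries zero. It has delay $d$ because $j\ge d$. In both economies, $g_0=0$ and $f_1=\mathbb I[S_1\in\mathcal B]F(S_1)e_j$. By (14), the two values of $\Delta_0(\nu)$ differ by $\varepsilon MR(S_0)b(S_0)\,m(S_0)$. For $\varepsilon\ne0$, this is nonzero with positive probability. ∎

## C Proof of Proposition 3

Every state path has positive probability, so $\mathcal N_s\equiv\{v\in V_d:\|v\|_s=0\}$ is the kernel of $H(s)$. Its codimension is at most $n$, by (6). The natural map

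$$
V_d\longrightarrow\prod_{s\in\mathcal S}V_d/\mathcal N_s
$$

has rank $r$, and its target has dimension $\sum_s\operatorname{rank}H(s)$. Condition (10) says that each vector $(\mathbb I[s\in\mathcal B]e_j)_s$ lies in the closure of the range. The range is closed and these vectors generate the target. Spanning is therefore equivalent to surjectivity, which is (11).

Let $\mathcal N=\bigcap_s\mathcal N_s$, and let $L^*v=(0,v_0,v_1,\dots)$ postpone an announcement by one period. If $v\in\mathcal N$, then $A(s,s')F(s')v=0$ by Assumption O, and $G(s)L^*v=0$ because $v\in V_d$. Equation (15) gives $F(s)L^*v=0$, so $L^*\mathcal N\subseteq\mathcal N$.

Hence $L^*$ acts on the $r$-dimensional space $V_d/\mathcal N$, and the iterates of $e_d$ generate that space. It follows that $e_d,\dots,e_{d+r-1}$ is a basis of it.

Now assume (11) and let the plan vanish after $T$. In the construction of Appendix B, there is a unique $z\in\operatorname{span}(e_d,\dots,e_{d+r-1})$ such that $\bar u-z$ is silent in every next-period state. This is (12), and it gives exact replication.

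For a general plan, apply this to each truncation $\nu^T$. Exact replication means $\hat w=w$, so $F(S_{t+1})v^{t+1}=f_{t+1}$. By (6), $z$ is then a fixed linear function of the vectors

$$
\mathbb E[f_{t+1}\mid\mathcal F_t,S_{t+1}=s]-F(s)u^-,\qquad s\in\mathcal S.
$$

These are bounded uniformly in $t$ and $T$ by Assumption D. They converge as $T\to\infty$ by Lemma 1(b). The limiting announcements are bounded, track $\nu$ and have silent mean revisions. ∎

## D Proof of Proposition 4

Let $\iota=(I_\ell,0)'$. The last $n-\ell$ rows of $A$ and $G_d$ vanish. By (15), there are therefore functions $a_j:\mathcal S\to\mathbb R^\ell$ such that, for $j\ge d$,

$$
F(s)e_j=R(s)\iota\,a_j(s),\qquad a_{j+1}=\mathcal Da_j,
\qquad(\mathcal Da)(S_t)\equiv\mathbb E_t[\iota'AR(S_{t+1})\iota\,a(S_{t+1})].\tag{18}
$$

By Lemma 1, every economy satisfying Assumption D is the image of its own $(A,Q,\Phi,G)$ under the map

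$$
(A,Q,\Phi,G)\longmapsto(A,\ B=Q+\mathbb E_t[A\Phi],\ C=Q\Phi,\ G).\tag{19}
$$

*Part (i).* Fix a state $s^*$ and a nonzero row $M_1$ of $M$. Consider the following matrices:

1. the $n\times n$ matrix with rows $M_1\Phi(s^*)^h$, for $h=0,\dots,n-1$;
2. the $K\ell\times K\ell$ matrix with columns $a_d,\dots,a_{d+K\ell-1}$, stacked over states;
3. the matrices $\iota'Q(s)^{-1}\iota$, for $s\in\mathcal S$.

Their determinants are rational functions of $(A,Q,\Phi,G)$, and none vanishes identically. For the first, $\Phi(s^*)$ can be chosen to make $M_1$ a cyclic vector. For the others, take $Q=I$, $G_0=\iota\mathbf 1$ and $G_k=0$ for $k\ge1$. Choose $A$ so that $\mathcal D$ is diagonal with distinct nonzero entries. Then $a_j=\mathcal D^j\mathbf 1$, which gives a nonzero Vandermonde determinant.

The parameter values at which one of these matrices is singular thus form a null set. The map (19) is a polynomial map between Euclidean spaces of equal dimension, so the image of that set is also null. Take any economy that satisfies Assumption D and lies outside this image.

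The state path that moves to $s^*$ and stays there has positive probability, and $\bar h\ge n-1$. Invertibility of the first matrix therefore makes every $|\cdot|_s$ a norm. This gives Assumption O. It also shows, by (18), that $H(s)$ has the same kernel as the matrix with columns $a_j(s)$. Invertibility of the second matrix then gives $\operatorname{rank}H(s)=\ell$ and $r=K\ell$.

For use in Appendix E, the second and third matrices also show that

$$
z\longmapsto(\iota'F(s)z)_{s\in\mathcal S}\quad\text{is a bijection from }V^*\text{ to }\mathbb R^{K\ell}.\tag{20}
$$

*Part (ii).* Let $p(s,s')$ be the transition density.

*Step 1: Continuity and perturbations.* The function $Q$ is continuous by dominated convergence. Its inverse is bounded on a set of full measure, which is dense, so $Q$ is invertible everywhere. Thus $R$, $\Phi$ and each $a_j$ have continuous versions. They depend continuously on the coefficients in the supremum norm, because the inverse of the operator in (4) does.

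Conversely, make a small continuous change in $(A,\Phi,G)$ with $Q$ fixed, and apply (19). The result is a nearby economy, which satisfies Assumption D. Products of the new $\Phi$ still decay geometrically, since products of some fixed length have norm below one. The process $w_\tau=Q(S_\tau)^{-1}x$, $w_{t+1}=\Phi(S_{t+1})w_t$ is therefore a bounded solution of the new system with $g_\tau=x$. So the new economy's solution matrices are $Q^{-1}$ and the new $\Phi$. Density can thus be proved by perturbing $(A,\Phi,G)$.

*Step 2: Observability.* The first matrix in part (i) is nonsingular on an open set of economies. This set is dense, because one can add an arbitrarily small constant matrix to $\Phi$. On this set, continuity and full support make the quadratic form

$$
x\longmapsto\sum_{h<n}2^{-h}\int|M\Phi(s_h)\cdots\Phi(s_1)x|^2\,\pi(ds_1)\cdots\pi(ds_h)
$$

positive definite. Since $p$ is bounded away from zero, $|x|_s^2$ exceeds a fixed positive multiple of this form. Assumption O follows.

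*Step 3: A countable family of open dense sets.* Fix a continuous $\varphi:\mathcal S\to\mathbb R^\ell$ and an integer $k\ge1$. Consider the economies for which $\varphi$ is at uniform distance less than $1/k$ from $\operatorname{span}\{a_j:j\ge d\}$. They form an open set by Step 1. I show that it is dense.

The operator $\mathcal D$ has the continuous kernel $p(s,s')\,\iota'A(s,s')R(s')\iota$ with respect to $\pi$. Any small continuous change $\chi$ in this kernel is obtained by adding $\iota\chi(s,s')\iota'Q(s')/p(s,s')$ to $A$. By also adjusting $G_d$, one can hold $a_d$ fixed or change it by any small continuous function.

By the Stone–Weierstrass theorem, a first small change makes $\mathcal D$ of finite rank. Let $\mathcal W$ be the finite-dimensional space spanned by its range, $a_d$ and $\varphi$. Then $\mathcal D\mathcal W\subseteq\mathcal W$.

Pairs consisting of a linear map on $\mathcal W$ and a cyclic vector for it are dense among all pairs. A small change $\Lambda$ in the restriction of $\mathcal D$ to $\mathcal W$ is produced by the small continuous kernel $\sum_i(\Lambda\psi_i)(s)\psi_i(s')'$, where $(\psi_i)$ is an $L^2(\pi)$-orthonormal basis of $\mathcal W$. After a second small change, $a_d$ is therefore cyclic. Then $\operatorname{span}\{a_j\}=\mathcal W$, which contains $\varphi$.

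*Step 4: Spanning.* Intersect the set in Step 2 with the sets in Step 3, over all $k$ and a countable dense family of $\varphi$. By Baire's theorem the intersection is a dense $G_\delta$ set. On it, the span of the $a_j$ is dense among the continuous functions, and hence in $L^1(\pi)$. By (18), for constant $v\in V_d$,

$$
\mathbb E\big\|\mathbb I[S_{t+1}\in\mathcal B]e_j-v\big\|_{S_{t+1}}
\le c''\int\Big|\mathbb I[s\in\mathcal B]\,a_j(s)-\sum_{i\ge d}v_ia_i(s)\Big|\,\pi(ds)
$$

for some constant $c''$. The right side can be made arbitrarily small, which is (10). ∎

## E Proof of Proposition 5

*Part (i).* Let $\widehat W_t=\Psi_{S_t}(\widehat W_{t-1},v^t)$. By uniqueness, the solution that defines this value continues next period with $\Psi_s(\widehat W_t,Lv^t)$ in state $s$. Hence

$$
\Gamma_{S_t}\big(\widehat W_{t-1},\,\widehat W_t,\,(\Psi_s(\widehat W_t,Lv^t))_s,\,v^t_0,\dots,v^t_d\big)=0.
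$$

Silence says that $\Psi_s(\widehat W_t,Lv^t)$ and $\widehat W_{t+1}(s)$ produce the same outcomes when propagated with zero announcements. By Assumption NO, the second can replace the first, one state at a time. Tracking gives $v^t_k=\nu_{t+k}$ for $k\le d$. So $\widehat W$ is a bounded solution of (13) under $\nu$, and Assumption ND identifies it with the equilibrium.

If the announcements vanish after $T$, then $\widehat W$ follows a bounded solution for the zero plan after each of the finitely many date-$T$ histories. It is therefore bounded.

*A reduction for parts (ii) and (iii).* Let $W^*$ be the equilibrium under $\nu$, with first $\ell$ coordinates $Z^*$. At a date-$t$ history, the vector $u^-=(\nu_{t+1},\dots,\nu_{t+d},0,\dots)$ is known. Suppose that at every history there is a $z\in V^*$ with

$$
\Psi^Z_s(W^*_t,\,u^-+z)=Z^*_{t+1}(s)\qquad\text{for all }s.\tag{21}
$$

Define $v^t$ by $v^t_0=\nu_t$ and $Lv^t=u^-+z$, so that $v^t_k=\nu_{t+k}$ for $k\le d$. The last $n-\ell$ equations determine the remaining coordinates, so (21) implies $\Psi_s(W^*_t,Lv^t)=W^*_{t+1}(s)$.

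Consider the process that equals $W^*_t$ at date $t$ and then follows the equilibrium under $Lv^t$. It is bounded. It satisfies the date-$t$ equation, because all arguments of $\Gamma_{S_t}$ coincide with those under $\nu$. By uniqueness, $\Psi_{S_t}(W^*_{t-1},v^t)=W^*_t$.

The experiment therefore generates $W^*$, and

$$
\Psi_{S_{t+1}}(W^*_t,Lv^t)=W^*_{t+1}=\Psi_{S_{t+1}}(W^*_t,v^{t+1}).
$$

Every revision is thus silent. It remains to solve (21) with $z$ bounded over histories.

*Part (ii).* Let $N$ be the bounded term, and let $\Phi$ and $F$ belong to the linear part. Treating $N$ as a forcing term in (4) gives

$$
|\Psi_s(x,v)-\Phi(s)x-F(s)v|\le c_0\sup|N|.\tag{22}
$$

Together with Lemma 1(b), this shows that bounded announcements with a common maximal horizon generate a bounded $W_t$.

Next, $\Psi_s(x,\cdot)$ is continuous on announcements of a given maximal horizon. Indeed, along a convergent sequence of announcements, the solutions are uniformly bounded by Assumption D. There are countably many histories, so every subsequence has a further subsequence that converges at each of them. By continuity of $\Gamma$, the limit is a bounded solution for the limiting announcement. By Assumption ND it is the only one.

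By (20) and (22), equation (21) has the form $\Lambda z+\gamma(z)=y$. Here $\Lambda$ is a fixed invertible linear map, $\gamma$ is continuous and bounded, and

$$
y=\big(Z^*_{t+1}(s)-\iota'\Phi(s)W_t^*-\iota'F(s)u^-\big)_{s\in\mathcal S}.
$$

The bounds on $\gamma$ and $y$ are uniform over histories. The map $z\mapsto\Lambda^{-1}(y-\gamma(z))$ therefore sends one fixed closed ball into itself at every history. Brouwer's theorem provides a solution in that ball.

*Part (iii).* For $t>T$, take $z=0$, so that $v^t=0$. For $t\le T$ there are finitely many histories. At each of them, $z=0$ solves (21) when $\nu=0$, and the derivative in $z$ is nonsingular. The quantities $W^*_t$, $u^-$ and $Z^*_{t+1}(s)$ are continuous in the plan. The implicit function theorem gives a solution for all sufficiently small plans. ∎
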